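\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\dtv}{d_{TV}}
\newcommand{\ltwo}{\|\xi \bmod \mm\|_{2}}

\title{A short proof of universality for random matrices\\ over finite local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lvov proved that the cokernel, column span and determinant of an i.i.d.\
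random matrix over a finite local ring are exponentially close, in total
variation, to those of a uniformly random matrix. We give a short,
self-contained proof with the same exponential rate. We keep Lvov's
replacement of one column at a time, and bound the cost of a replacement
by a single sum over additive characters.
\end{abstract}

\tableofcontents

\section{Overview}

The cokernel of a large random matrix over a finite ring depends very
little on the law of the entries. Lvov \cite{Lvov} proved a strong form of
this principle. It holds over every finite local ring, it has an explicit
exponential rate, and it extends to the determinant and the column span.

His proof rests on two substantial ingredients. One is a decomposition of
measures on a finite module, indexed by maps to the dualizing module. The
other is a large deviation inequality for surjections from the cokernel.
The proof given here needs neither. Its tools are the orthogonality of
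characters, the Cauchy--Schwarz inequality and Lagrange's theorem.

\subsection{Introduction}

Let $R$ be a finite commutative local ring with maximal ideal $\mm$ and
residue characteristic $p$. Its order $N=|R|$ is a power of $p$. Subrings
are understood to contain $1$.

\paragraph{Matrices with Haar random entries.}
Friedman and Washington \cite{FW} showed that the cokernel of a Haar random
$n\times n$ matrix over $\Z_p$ is isomorphic to a given finite abelian
$p$-group $G$ with probability tending to
\[
\frac{1}{|\mathrm{Aut}(G)|}\prod_{i\ge1}(1-p^{-i}).
\]
Over $R$, the Haar model is the $n\times m$ matrix $\U_{n,m}$ with
independent uniform entries. The limiting law of its cokernel can be read
off from the work of Sawin and Wood \cite{SW}; see \cite[\S1.1]{Lvov}. The
theorem below carries such formulas over to other entry laws. Its proof
does not use them.

\subsubsection{Universality: the main result}

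Let $\xi$ be a random element of $R$, and let $\M_{n,m}$ be an $n\times m$
matrix of independent copies of $\xi$.

\begin{definition}
We call $\xi$ \emph{nondegenerate} if its support lies
\begin{itemize}
\item[(a)] in no coset of $\mm$, and
\item[(b)] in no set $x+bS$, where $x\in R$, $b$ is a unit and $S$ is a
proper subring.
\end{itemize}
\end{definition}

Let $\alpha$ be the least nonzero value of $\PP(\xi=x)$, and put
\[
\theta_0=\max\Big(\ltwo,\ \frac1p\Big),
\qquad\text{where}\qquad
\ltwo^2=\sum_{y\in R/\mm}\PP(\xi\in y)^2 .
\]
By (a), $\theta_0<1$. This is the threshold of \cite[Theorem 2.2]{Lvov}.
The maximum there also includes the $l^\infty$ norm, which never exceeds
the $l^2$ norm.

\begin{theorem}[Lvov {\cite[Theorem 1.1]{Lvov}}]\label{thm:main}
Let $\xi$ be nondegenerate, let $u\in\Z$, and let $\theta_0<\theta<1$.
There is a constant $C$, depending only on $R$, $u$, $\alpha$ and
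$\theta-\theta_0$, such that
\[
\dtv\big(F(\M_{n,n+u}),\,F(\U_{n,n+u})\big)\le C\theta^n
\]
whenever $n,\,n+u\ge1$ and $F$ is a function of a matrix that does not
change when a multiple of one column is added to another. In particular,
$F$ may be
\begin{itemize}
\item[(A)] the cokernel;
\item[(B)] for $u=0$, the pair (cokernel, determinant);
\item[(C)] the column span or, for $u=0$, the pair (column span,
determinant).
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{Lvov}, condition (b) is worded in terms of translates of subrings.
The proof there (\S3.1.1) uses that the condition survives multiplication
by a unit, so (b) is the intended meaning, and the sequel
\cite{LvovProducts} speaks of affine translates. The unit $b$ cannot be
omitted. We show in \S\ref{sec:complements} that the conclusion of the
theorem fails for every $\xi$ that violates (a) or (b).
\end{remark}

\subsubsection{Method of proof}

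Following \cite{Lvov}, we make the columns uniform one at a time. Each step
costs at most the expected distance from uniformity of one column modulo
the span of the others. Fourier inversion bounds this by a sum over the
nonzero characters $\chi=(\chi_1,\dots,\chi_n)$ of $R^n$. The term indexed
by $\chi$ is the size of a Fourier coefficient times the probability that
$\chi$ vanishes on the span.

The simplification comes from estimating these two factors together. We
sort the characters by the subgroup $A$ generated by the values that occur
many times among $\chi_1,\dots,\chi_n$. Within one class, the Fourier
coefficients add up to at most a polynomial in $n$ times $\sigma(A)^n$,
for an explicit number $\sigma(A)$. The probability that $\chi$ vanishes on
the span of one column is at most about $\theta_0/\sigma(A)$. The powers of
$\sigma(A)$ cancel, and $\theta_0^n$ remains.

\subsubsection{Related work}

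Invariance theorems for random linear systems over finite rings go back to
Kovalenko and Levitskaya \cite{KL}. For finite fields, condition (b) appears
in the work of Kahn and Koml\'os \cite{KK}. Maples \cite{Maples1,Maples2}
combined column exposure with Fourier analysis to study exponential rates
over finite fields and over $\Z_p$. Wood \cite{Wood} proved universality of
cokernels by the moment method; see also Nguyen and Wood \cite{NW}, and Yan
\cite{Yan} for Dedekind domains. Shen \cite{Shen} obtained quantitative
results for symmetric and alternating matrices. Lvov's later papers
\cite{LvovDynamic,LvovProducts} take the estimates of \cite{Lvov} as input.

Several ideas below are borrowed. The replacement scheme, which descends
from \cite{Lindeberg,TV}, and the statement of Theorem \ref{thm:swap} are
from \cite{Lvov}. So is the way (b) is used, through the observation that
the multipliers of an additive subgroup form a subring. Discarding a few
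coordinates so that the others lie in a subgroup is done in
\cite[\S3]{Lvov}, and is close to Wood's notion of depth \cite{Wood}.
Bounding a vanishing probability by an average of Fourier coefficients is
standard, as in Hal\'asz \cite{Halasz}. Our contribution is the reduction
to the weighted sum of Proposition \ref{prop:sum} and its direct estimate.

\subsubsection{Outline of the paper}

In \S\ref{sec:swap} we state the column-swapping estimate, deduce Theorem
\ref{thm:main} from it, and reduce it to one inequality. That inequality is
proved in \S\ref{sec:sum}. The complements in \S\ref{sec:complements} are
not needed for the proof.

\section{The column-swapping estimate and its consequences}\label{sec:swap}

Throughout \S\ref{sec:swap} and \S\ref{sec:sum}, $\xi$ is nondegenerate.

\subsection{Preliminary definitions}

Write $e(t)=e^{2\pi it}$. The group
$\Rh=\mathrm{Hom}_{\Z}(R,\mathbb{R}/\Z)$ of additive characters is an
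$R$-module under $(ra)(x)=a(rx)$. The characters of $R^n$ are the tuples
$\chi=(\chi_1,\dots,\chi_n)\in\Rh^n$, with $\chi(x)=\sum_i\chi_i(x_i)$.

\begin{definition}
For $a\in\Rh$ and $\chi\in\Rh^n$, put
\[
f(a)=\big|\EE\,e(a(\xi))\big|,\qquad
\Phi(\chi)=\prod_{i=1}^n f(\chi_i),\qquad
\rho(\chi)=\frac1N\sum_{r\in R}\Phi(r\chi).
\]
\end{definition}

Note that $0\le f\le 1=f(0)$. Let $\xi'$ be an independent copy of $\xi$,
and let $D$ be the support of $\xi-\xi'$. Then
\begin{equation}\label{eq:square}
f(a)^2=\EE\,e\big(a(\xi-\xi')\big).
\end{equation}
Every point of $D$ has probability at least $\alpha^2$, and $a$ takes values
in $\frac1N\Z/\Z$. Taking real parts in \eqref{eq:square} therefore gives
\begin{equation}\label{eq:gap}
f(a)\le\gamma:=\sqrt{1-\alpha^2\big(1-\cos\tfrac{2\pi}{N}\big)}<1
\qquad\text{unless $a$ vanishes on $D$.}
\end{equation}

\subsection{Formulation of the column-swapping estimate}

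\begin{theorem}[{cf.\ \cite[Theorems 2.1 and 2.2]{Lvov}}]\label{thm:swap}
Let $\theta_0<\theta<1$ and $k=n+u\ge0$. Let $X_0,X_1,\dots,X_k$ be random
vectors in $R^n$ whose entries are all independent, each entry being either
uniform or distributed as $\xi$. For a submodule $V$ of $R^n$, let
$\delta(V)$ be the total variation distance between the law of
$X_0\bmod V$ and the uniform law on $R^n/V$. If $W=RX_1+\dots+RX_k$, then
\[
\EE\,\delta(W)\le C\theta^n,
\]
where $C$ depends only on $R$, $u$, $\alpha$ and $\theta-\theta_0$.
\end{theorem}

\subsubsection{Deduction of Theorem \ref{thm:main}}

\begin{proof}
Put $m=n+u$, and take $\M_{n,m}$ and $\U_{n,m}$ independent. Let $\M^{(j)}$
consist of the first $j$ columns of $\U_{n,m}$ and the last $m-j$ columns of
$\M_{n,m}$. The matrices $\M^{(j-1)}$ and $\M^{(j)}$ differ only in column
$j$. Condition on their $m-1$ common columns, and call the span of these
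$W$. The value of $F$ then depends only on the class of column $j$ in
$R^n/W$, and for $\M^{(j)}$ this class is uniform. Hence
\[
\dtv\big(F(\M^{(j-1)}),F(\M^{(j)})\big)\le\EE\,\delta(W),
\]
where $X_0$ is column $j$ of $\M_{n,m}$. Apply Theorem \ref{thm:swap} with
$u-1$ and $\theta'=(\theta_0+\theta)/2$ in place of $u$ and $\theta$, and
sum over $j$. The total is $O(m\theta'^{\,n})=O(\theta^n)$.
\end{proof}

\subsection{Proof of the column-swapping estimate, using the result of
\S\ref{sec:sum}}

The following inequality is proved in \S\ref{sec:sum}.

\begin{prop}\label{prop:sum}
For all integers $n,T\ge1$ and $k\ge0$,
\[
\sum_{\chi\in\Rh^n\setminus\{0\}}\Phi(\chi)\,\rho(\chi)^k
\le 2^N N^{|n-k|}\,(n+1)^{NT}\,\big(\theta_0+N\gamma^T\big)^k .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:swap}]
The nontrivial Fourier coefficients of a uniform entry are zero. So
independence of the entries gives
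\[
\big|\EE\,e(\chi(X_j))\big|\le\Phi(\chi)
\qquad\text{for all $j$ and $\chi$.}
\]
The characters of $R^n/V$ are the $\chi$ that vanish on $V$. Fourier
inversion on $R^n/V$ and the triangle inequality therefore give
\[
\delta(V)\le\sum_{\chi\ne0,\ \chi(V)=0}\Phi(\chi).
\]
For fixed $x\in R^n$, the map $r\mapsto\chi(rx)$ is a character of $R$. By
orthogonality,
\[
\PP\big(\chi(RX_j)=0\big)
=\frac1N\sum_{r\in R}\EE\,e\big(\chi(rX_j)\big)\le\rho(\chi).
\]
Since $X_1,\dots,X_k$ are independent, $\PP(\chi(W)=0)\le\rho(\chi)^k$, and so
\[
\EE\,\delta(W)\le\sum_{\chi\ne0}\Phi(\chi)\,\rho(\chi)^k .
\]
Now apply Proposition \ref{prop:sum} with the least $T\ge1$ such that
$N\gamma^T\le(\theta-\theta_0)/2$. The result is a fixed polynomial in $n$
times $\big((\theta_0+\theta)/2\big)^{n+u}$, which is $O(\theta^n)$.
\end{proof}

\section{A character sum inequality}\label{sec:sum}

\textit{Short summary.} We prove Proposition \ref{prop:sum}. We first bound
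the sum of $f$ over a subgroup of $\Rh$, and then attach a subgroup to each
$\chi$.

\subsection{Sums over subgroups}

\begin{definition}
For an additive subgroup $A$ of $\Rh$, put
\[
\sigma(A)=\sum_{a\in A}f(a),\qquad
A^\perp=\bigcap_{a\in A}\ker a,\qquad
L(A)=\{r\in R: rD\subseteq A^\perp\}.
\]
\end{definition}

Both $A^\perp$ and $L(A)$ are additive subgroups of $R$. We have
$|A|\,|A^\perp|=N$ and $1\le\sigma(A)\le|A|$.

\begin{lemma}\label{lem:average}
If $A^\perp\subseteq\mm$, then $\sigma(A)/|A|\le\ltwo$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, \eqref{eq:square} and orthogonality,
\[
\Big(\frac{\sigma(A)}{|A|}\Big)^2
\le\frac1{|A|}\sum_{a\in A}f(a)^2
=\PP(\xi-\xi'\in A^\perp)
\le\PP(\xi-\xi'\in\mm)=\ltwo^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:key}
If $A\ne0$, then $\dfrac{|L(A)|}{N}\,\sigma(A)\le\theta_0$.
\end{lemma}

\begin{proof}
Write $B=A^\perp$ and $L=L(A)$. By (a), $D$ contains a unit $b$. Then $bL$
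is a subgroup of $B$, and
\[
\frac{|L|}{N}\,\sigma(A)=\frac{|bL|}{|B|}\cdot\frac{\sigma(A)}{|A|},
\]
where both factors on the right are at most $1$. If $bL\ne B$, the first
factor is at most $1/p$, because $B$ is a $p$-group.

If $bL=B$, then $(b^{-1}D)B=DL\subseteq B$. So the subring
$S=\{s\in R:sB\subseteq B\}$ contains $b^{-1}D$, and the support of $\xi$
lies in a translate of $bS$. By (b), $S=R$, which means that $B$ is an
ideal. It is a proper ideal since $A\ne0$. Hence $B\subseteq\mm$, and Lemma
\ref{lem:average} bounds the second factor by $\theta_0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sum}}

\begin{proof}
Call $a\in\Rh$ \emph{frequent} in $\chi$ if $\chi_i=a$ for at least $T$
indices $i$. Let $A_\chi$ be the additive subgroup generated by the frequent
values, and put $\eta=\theta_0+N\gamma^T$. We prove two bounds:
\begin{align}
\sum_{\chi:\,A_\chi=A}\Phi(\chi)&\le(n+1)^{NT}\sigma(A)^n
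&&\text{for every subgroup $A$,}\label{eq:mass}\\
\rho(\chi)&\le\eta/\sigma(A_\chi)
&&\text{for every $\chi\ne0$.}\label{eq:vanish}
\end{align}

\emph{Proof of \eqref{eq:mass}.} If $A_\chi=A$, each value outside $A$
occupies fewer than $T$ positions. So there are at most $(n+1)^{NT}$ ways to
place these values, and they contribute a factor at most $1$ to $\Phi$. The
remaining coordinates lie in $A$. Summing over them gives at most
$\sigma(A)^n$, since $\sigma(A)\ge1$.

\emph{Proof of \eqref{eq:vanish}.} Write $A=A_\chi$, and suppose first that
$A\ne0$. If $r\notin L(A)$, then some frequent value $a$ does not vanish on
$rD$. Thus $f(ra)\le\gamma$ by \eqref{eq:gap}, and $\Phi(r\chi)\le\gamma^T$.
For $r\in L(A)$ we use $\Phi(r\chi)\le1$. By Lemma \ref{lem:key},
\[
\rho(\chi)\,\sigma(A)
\le\Big(\frac{|L(A)|}{N}+\gamma^T\Big)\sigma(A)\le\eta .
\]
If $A=0$, then $\sigma(A)=1$. Choose a nonzero coordinate $a$ of $\chi$.
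No unit lies in $(Ra)^\perp$, so Lemma \ref{lem:average} gives
\[
\rho(\chi)\le\frac1N\sum_{r\in R}f(ra)=\frac{\sigma(Ra)}{|Ra|}\le\theta_0 .
\]

By \eqref{eq:mass} and \eqref{eq:vanish}, the nonzero $\chi$ with $A_\chi=A$
contribute at most
\[
(n+1)^{NT}\sigma(A)^{n-k}\eta^k\le(n+1)^{NT}N^{|n-k|}\eta^k
\]
to the sum. There are at most $2^N$ subgroups $A$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{The hypothesis and the rate}\label{sec:complements}

\textit{Short summary.} We show that nondegeneracy cannot be weakened, and
record a better rate that the same proof gives.

\subsection{Necessity of the hypothesis}

A small example explains the unit in (b). Let $R=\F_4$, and let $\xi$ be
uniform on $\{0,w\}$ with $w\notin\F_2$. This set lies in no translate of a
proper subring or ideal. Yet $w^{-1}\M_{n,n}$ is a uniform matrix over
$\F_2$, so $\M_{n,n}$ is invertible with probability tending to
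$\prod_{i\ge1}(1-2^{-i})$ rather than $\prod_{i\ge1}(1-4^{-i})$. In general
we have the following converse to Theorem \ref{thm:main}.

\begin{prop}
If $\xi$ violates \textup{(a)} or \textup{(b)}, then there is $d\ge1$ such
that the total variation distance between the column spans of $\M_{n,n-d}$
and $\U_{n,n-d}$ does not tend to $0$.
\end{prop}

\begin{proof}
Put $m=n-d$. Call a submodule of $R^n$ a \emph{graph} if it projects
isomorphically onto the first $m$ coordinates. There are $N^{dm}$ graphs.
The span of $\U_{n,m}$ is a graph exactly when its top $m\times m$ block is
invertible. This has probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$, and
all graphs are equally likely. So it suffices to show that only $o(N^{dm})$
graphs can occur as the span of $\M_{n,m}$.

If (a) fails, then $\M_{n,m}$ has rank at most $1$ modulo $\mm$, and no graph
occurs once $m\ge2$.

Suppose that the support of $\xi$ lies in $x+bS$ as in (b). Divide the matrix
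by $b$ and subtract the first column from the others. This preserves the span
and produces a matrix $[X\,|\,Y]$, where $X$ takes at most $|S|^n$ values and
$Y$ has entries in $S$. If the span is a graph, the columns are independent
modulo $\mm$, so some $m-1$ rows of $Y$ form an invertible matrix $Y_0$. Its
inverse is a power of $Y_0$, and so has entries in $S$. Replace $Y$ by
$YY_0^{-1}$, which has the same span and is the identity in those rows. The
other $d+1$ rows have entries in $S$. Hence at most $n^{d+1}|S|^{(d+2)n}$
graphs occur. This is $o(N^{dm})$ if we choose $d$ with $|S|^{d+2}<N^d$.
\end{proof}

\subsection{A better rate}

Lemma \ref{lem:average} was applied only to nonzero $R$-submodules of $\Rh$.
So Theorems \ref{thm:main} and \ref{thm:swap} remain true when $\ltwo$ is
replaced, in the definition of $\theta_0$, by
\[
\lambda=\max\big\{\sigma(A)/|A| : A\text{ a nonzero submodule of }\Rh\big\}
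\le\ltwo .
\]
For example, let $R=\F_2$ and $\PP(\xi=0)=t\in(\frac12,1)$. Then $\lambda=t$,
whereas the $l^2$ norm is $\sqrt{t^2+(1-t)^2}$. Here the base $t$ is best
possible for the column span. Indeed, the span lies in the hyperplane
$x_1=0$ with probability $t^{n+u}$ for $\M_{n,n+u}$, and with probability
$2^{-(n+u)}$ for $\U_{n,n+u}$.

\begin{thebibliography}{Map13}

\bibitem[FW89]{FW} E. Friedman and L. C. Washington, On the distribution of
divisor class groups of curves over a finite field, in \emph{Th\'eorie des
nombres (Qu\'ebec, 1987)}, de Gruyter, 1989, 227--239.

\bibitem[Hal77]{Halasz} G. Hal\'asz, Estimates for the concentration function
of combinatorial number theory and probability, \emph{Period. Math. Hungar.}
8 (1977), 197--211.

\bibitem[KK01]{KK} J. Kahn and J. Koml\'os, Singularity probabilities for
random matrices over finite fields, \emph{Combin. Probab. Comput.} 10 (2001),
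137--157.

\bibitem[KL75]{KL} I. N. Kovalenko and A. A. Levitskaya, Limit behavior of
the number of solutions of a system of random linear equations over a finite
field or a finite ring, \emph{Dokl. Akad. Nauk SSSR} 221 (1975), 778--781.

\bibitem[Lin22]{Lindeberg} J. W. Lindeberg, Eine neue Herleitung des
Exponentialgesetzes in der Wahrscheinlichkeitsrechnung, \emph{Math. Z.} 15
(1922), 211--225.

\bibitem[Lv26a]{Lvov} N. Lvov, Universality results for random matrices over
finite local rings, arXiv:2601.10821.

\bibitem[Lv26b]{LvovDynamic} N. Lvov, A dynamic point of view on universality
for random matrices over finite local rings, arXiv:2609.10894.

\bibitem[Lv26c]{LvovProducts} N. Lvov, Quantitative universality for products
of i.i.d.\ random matrices, arXiv:2609.10899.

\bibitem[Map10]{Maples1} K. Maples, Singularity of random matrices over
finite fields, arXiv:1012.2372.

\bibitem[Map13]{Maples2} K. Maples, Cokernels of random matrices satisfy the
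Cohen--Lenstra heuristics, arXiv:1301.1239.

\bibitem[NW22]{NW} H. H. Nguyen and M. M. Wood, Random integral matrices:
universality of surjectivity and the cokernel, \emph{Invent. Math.} 228
(2022), 1--76.

\bibitem[SW22]{SW} W. Sawin and M. M. Wood, The moment problem for random
objects in a category, arXiv:2210.06279.

\bibitem[She26]{Shen} J. Shen, Quantative universality for cokernels of
matrices with symmetries, arXiv:2601.09704.

\bibitem[TV11]{TV} T. Tao and V. Vu, Random matrices: universality of local
eigenvalue statistics, \emph{Acta Math.} 206 (2011), 127--204.

\bibitem[Woo19]{Wood} M. M. Wood, Random integral matrices and the
Cohen--Lenstra heuristics, \emph{Amer. J. Math.} 141 (2019), 383--398.

\bibitem[Yan23]{Yan} E. Yan, Universality for cokernels of Dedekind domain
valued random matrices, arXiv:2301.09196.

\end{thebibliography}

\end{document}
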